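\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\G}{{\rm G}}
\newcommand{\Ra}{{\rm R}_m}
\newcommand{\Ae}{\widetilde A^{e}_{m,q}}
\newcommand{\As}{\widetilde A^{s}_{m,q}}
\newcommand{\Ps}{\widetilde\Psi_{m,q}}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\cl}{{\rm cl}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Centro-sectional measures without symmetry]{Centro-sectional measures of log-concave functions without symmetry}
\author{Claude}
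\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 52A40 (52A38, 52A41)\\
\emph{Keywords}: Log-concave functions; Centro-sectional measures; Minkowski problem}

\begin{document}

\begin{abstract}
B\"or\"oczky, Hu and Liu attached to a log-concave function on $\Rn$ a pair of centro-sectional measures with parameters $q\in\R$ and $m=1,\ldots,n-1$, and characterized these pairs in the even case. We prove their variational formula with no condition on the location of the maximum and for arbitrary log-concave perturbations, and we treat the Minkowski problem without symmetry. For $q<0$, a pair of finite measures with finite first moment and non-zero Euclidean part has a solution if and only if it is not concentrated on a closed half-space, and the solution is unique. If $m\geq2$, this refers to weak solutions, for which the origin may lie on the boundary of the domain, and this cannot be avoided. For $q=0$ we also find a necessary and sufficient condition and prove uniqueness. For $q>0$ we obtain existence results for centered pairs, and show that the half-space condition is not sufficient.
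\end{abstract}
\maketitle

\section{Introduction}

A Minkowski-type problem asks which measures occur as the first variation of a given geometric functional. In the dual Brunn--Minkowski theory, such problems were introduced by Huang, Lutwak, Yang, Zhang \cite{HLYZ16}, and the case of negative indices was settled by Zhao \cite{Z17}. Cai, Leng, Wu, Xi \cite{CLWX26} considered the $q$-th moment of the volumes of the central $m$-dimensional sections of a convex body. Its variation is the centro-sectional measure, whose $L_p$ theory is developed by B\"or\"oczky, Liu, You \cite{BLY26}.

For log-concave functions, the variation of the total mass was studied by Colesanti, Fragal\`a \cite{CF13} and Cordero-Erausquin, Klartag \cite{CK15}. Rotem \cite{R23} showed that in general it is described by two measures, one on $\Rn$ and one on $S^{n-1}$, and Falah, Rotem \cite{FR26} characterized these pairs. B\"or\"oczky, Cai \cite{BC26} did the same for functional chord integrals. Both functionals are translation invariant, and the pairs that occur are centered. For functionals that depend on the origin, Huang, Liu, Xi, Zhao \cite{HLXZ24} and B\"or\"oczky, Hu, Liu \cite{BHL26} treat the Minkowski problem for even data. This paper removes the symmetry assumption in the centro-sectional setting of \cite{BHL26}.

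Fix $n\geq2$, $m\in\{1,\ldots,n-1\}$ and $q\in\R$. Let $\LL$ be the class of upper semicontinuous log-concave functions $f=e^{-\varphi}$ on $\Rn$ with $0<\int f<\infty$, and let $D_f=\{f>0\}$. We write $\partial'D_f$ for the set of boundary points $x$ with a unique exterior unit normal $u_f(x)$. Let $\G=\G(n,m)$ be the Grassmannian of linear $m$-planes, and for $x\neq o$ let $\G_x$ consist of those containing $x$. On both spaces, $d\xi$ denotes the invariant probability measure. We set $\Ra f(\xi)=\int_\xi f\,d\HH^m$ and
$$
\Ps(f)=\int_\G(\Ra f)^q\,d\xi\quad(q\neq0),\qquad \widetilde\Psi_{m,0}(f)=\int_\G\log\Ra f\,d\xi .
$$
With $\G_f=\{\xi\in\G:\xi\cap\inte D_f\neq\emptyset\}$ and $\omega_n$ the volume of the unit ball $B^n$, let
$$
W_f(x)=\frac{m\omega_m}{n\omega_n}\,|x|^{m-n}\int_{\G_x\cap\G_f}(\Ra f)^{q-1}\,d\xi .
$$
The Euclidean and the spherical centro-sectional measures of $f$ are the push-forwards
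$$
\Ae(f,\cdot)=(\nabla\varphi)_\#\big(fW_f\,\HH^n|_{\inte D_f}\big),\qquad
\As(f,\cdot)=(u_f)_\#\big(fW_f\,\HH^{n-1}|_{\partial'D_f}\big).
$$
If $o\in\inte D_f$, then $\G_f=\G$, and these are the measures of \cite{BHL26}.

Our first result concerns the sup-convolution $(f\oplus t\cdot g)(z)=\sup_{x+ty=z}f(x)g(y)^t$. As usual, $\psi^*$ is the Legendre transform and $h_D$ is the support function.

\begin{theorem}\label{thm-var}
Let $f\in\LL$ with $o\in\inte D_f$, and let $g=e^{-\psi}\not\equiv0$ be any upper semicontinuous log-concave function. If $q\neq0$, then
$$
\lim_{t\to0^+}\frac{\Ps(f\oplus t\cdot g)-\Ps(f)}{qt}=\int_{\Rn}\psi^*\,d\Ae(f,\cdot)+\int_{S^{n-1}}h_{D_g}\,d\As(f,\cdot),
$$
where both sides lie in $(-\infty,\infty]$. For $q=0$, the same holds with $t$ in place of $qt$.
\end{theorem}

In \cite[Theorem 1.1]{BHL26}, this is proved under three further hypotheses: $f(o)=\sup f$, $g(o)>0$, and $g$ has compact support. For $q=1$ and compactly supported $g$, see also Ulivelli \cite{U23}.

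\medskip
\noindent\textbf{The functional centro-sectional Minkowski problem} \cite{BHL26}\textbf{.} Given Borel measures $\mu$ on $\Rn$ and $\nu$ on $S^{n-1}$, decide whether there is $f\in\LL$ with $o\in\inte D_f$ and
\begin{equation}\label{eq-MP}
\Ae(f,\cdot)=\mu,\qquad \As(f,\cdot)=\nu .
\end{equation}

We reserve the word \emph{solution} for such an $f$. The pair $(\mu,\nu)$ is \emph{finite} if both measures are finite and $\int|y|\,d\mu(y)<\infty$. A finite pair is \emph{centered} if $\int y\,d\mu(y)+\int u\,d\nu(u)=o$. It is \emph{admissible} if $\mu\neq0$ and no half-space $\{y:y\cdot v\leq0\}$, $v\neq o$, contains the supports of both measures. A pair that has a solution is admissible, and if $q=0$ it also satisfies $\mu(\Rn)=1$ (Lemma~\ref{lem-nec}). By \cite[Theorem 1.3]{BHL26}, these conditions are sufficient for even pairs.

Without symmetry, the origin may leave the interior of the domain. The same happens in the $L_p$ Minkowski problem and its relatives, where the equation is then imposed only where the support function is positive; see \cite{CW06,HLYZ05,BF19,BLY26}. We adapt this convention as follows.

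\begin{definition}\label{def-weak}
Let $q\leq0$ and $m\geq2$. A function $f\in\LL$ is a \emph{weak solution} for $(\mu,\nu)$ if $\Ps(f)$ is finite, $\Ae(f,\cdot)=\mu$, $\As(f,\cdot)\leq\nu$, and
$$
\As(f,\cdot)=\nu\ \text{ on }\{h_{D_f}>0\},\qquad \As(f,\cdot)=0\ \text{ on }\{h_{D_f}<0\}.
$$
\end{definition}

A weak solution is a solution exactly when $o\in\inte D_f$.

\begin{theorem}\label{thm-neg}
Let $q<0$.
\begin{enumerate}
\item[(i)] If $m=1$, then $(\mu,\nu)$ has a solution if and only if it is admissible. The solution is unique.
\item[(ii)] If $m\geq2$, then a finite pair has a weak solution $f$ if and only if it is admissible. The weak solution is unique, and $o\in\cl D_f$.
\end{enumerate}
\end{theorem}

For $q=0$, an additional family of linear inequalities appears.

\begin{theorem}\label{thm-zero}
Let $q=0$, and let $(\mu,\nu)$ be admissible with $\mu(\Rn)=1$. There is a solution (if $m=1$), or a weak solution (if $m\geq2$), if and only if
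\begin{equation}\label{eq-C}
\int_{\Rn}\psi^*\,d\mu+\int_{S^{n-1}}\max\{h_{D_g},0\}\,d\nu>\int_\G\log\max_\xi g\;d\xi
\end{equation}
for every upper semicontinuous log-concave $g=e^{-\psi}$ such that $\psi^*$ is finite in some neighbourhood of $o$ and constant in none. It is unique up to a constant factor. Condition \eqref{eq-C} holds if the pair is centered.
\end{theorem}

For large classes of data, the weak solution has better properties.

\begin{theorem}\label{thm-better}
Let $q\leq0$ and $m\geq2$, and let $f$ be a weak solution for an admissible pair $(\mu,\nu)$.
\begin{enumerate}
\item[(i)] If $\nu$ vanishes on every linear $m$-plane, then \eqref{eq-MP} holds.
\item[(ii)] If $\nu=0$ and $\int|y|^p\,d\mu(y)<\infty$ for some $p>m$, then $f$ is a solution.
\end{enumerate}
\end{theorem}

Our last theorem also covers positive $q$. For the group $\{\pm{\rm Id}\}$, part (iii) is the existence statement of \cite[Theorem 1.3]{BHL26}.

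\begin{theorem}\label{thm-cent}
Let $(\mu,\nu)$ be admissible and centered, with $\mu(\Rn)=1$ if $q=0$.
\begin{enumerate}
\item[(i)] If $q>0$, there is $f\in\LL$ with $\Ae(f,\cdot)=\mu$ and $\As(f,\cdot)\leq\nu$, such that $\As(f,\cdot)=\nu$ on $\{h_{D_f}\neq0\}$.
\item[(ii)] If $q\geq1$ and $m\geq2$, there is $f\in\LL$ satisfying \eqref{eq-MP}.
\item[(iii)] For any $q$, if the pair is invariant under a closed subgroup of ${\rm O}(n)$ that fixes no non-zero vector, then it has an invariant solution.
\item[(iv)] For any $q$, if $\nu=0$ and $\mu$ has compact support, then there is a solution with $D_f=\Rn$.
\end{enumerate}
\end{theorem}

The examples in Section~\ref{sec-ex} show that admissibility (with $\mu(\Rn)=1$ if $q=0$) guarantees a solution \emph{only} when $m=1$ and $q<0$. Thus the weak formulation for $m\geq2$ and an extra condition for $q\geq0$ are both needed. We do not obtain a necessary and sufficient condition for $q>0$, and we do not locate the origin in Theorem~\ref{thm-cent}(i) and (ii). For $q\leq0$ and $m\geq2$, we do not describe explicitly all pairs whose weak solution is a solution.

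We differentiate one section at a time, using the radial function of the epigraph. This combines the differentiation of radial functions from \cite{HLYZ16} with the use of epigraphs in \cite{U23,FR26}. The optimization scheme is that of \cite{CK15,FR26,BHL26}. Here the minimizers are identified by outward perturbations and one dilation, which remain available wherever the origin lies.

Section~\ref{sec-pre} collects the preliminaries. The variation of a single section is computed in Section~\ref{sec-sec}, and Theorem~\ref{thm-var} follows in Section~\ref{sec-var}. Section~\ref{sec-opt} treats the optimization problem, and Section~\ref{sec-uni} the position of the origin and uniqueness for $q\leq0$. The remaining theorems are proved in Section~\ref{sec-proofs}, and Section~\ref{sec-ex} contains the examples.

\section{Preliminaries}\label{sec-pre}

We refer to \cite{RW98,S14} for convex functions and convex sets. We write $x|\xi$ for the orthogonal projection to $\xi$, and $t_\pm=\max\{\pm t,0\}$. The letters $c,C$ denote positive constants that may change from line to line. Let $\Phi_q(s)=s^q/q$ for $q\neq0$ and $\Phi_0(s)=\log s$, so that $\Phi_q'(s)=s^{q-1}>0$.

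Let $g=e^{-\psi}\not\equiv0$ be upper semicontinuous and log-concave. We call $g$ \emph{coercive} if $g(x)\leq Ce^{-c|x|}$; equivalently, if $\psi^*$ is finite near $o$. Every $f\in\LL$ is coercive. Its transform $\Ra f$ is bounded, is positive and continuous on the open set $\G_f$, and vanishes almost everywhere outside $\G_f$.

Let $E_g=\{(x,s):\psi(x)\leq s\}$, and let $H_g$ be the support function of $E_g$, considered on $\R^{n+1}_-=\Rn\times(-\infty,0]$. Then
$$
H_g(y,-1)=\psi^*(y),\qquad H_g(u,0)=h_{D_g}(u).
$$
Set $(a\cdot g)(x)=g(x/a)^a$ for $a>0$, and $0\cdot g=\mathbf 1_{\{o\}}$. For coercive $f,g$ and $a,b>0$, the function $a\cdot f\oplus b\cdot g$ corresponds to the set $aE_f+bE_g$, with support function $aH_f+bH_g$. By the Pr\'ekopa--Leindler inequality in $\xi$,
\begin{equation}\label{eq-PL}
(a,b)\mapsto\log\Ra(a\cdot f\oplus b\cdot g)(\xi)\quad\text{is concave on }[0,\infty)^2 .
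\end{equation}
We also need its equality case, due to Dubuc \cite{D77}. Let $f_0,f_1$ be upper semicontinuous and log-concave on $\R^m$ with positive finite integrals. If $\int(\frac12\cdot f_0\oplus\frac12\cdot f_1)=(\int f_0\int f_1)^{1/2}$, then $f_1$ is a constant multiple of a translate of $f_0$.

A \emph{test function} is a positively one-homogeneous Borel function $H$ on $\R^{n+1}_-\setminus\{o\}$, with values in $(-\infty,\infty]$, such that $H(N)\geq-C|N|$. For a pair $\sigma=(\mu,\nu)$ we put
$$
\langle H,\sigma\rangle=\int_{\Rn}H(y,-1)\,d\mu(y)+\int_{S^{n-1}}H(u,0)\,d\nu(u).
$$
As observed in \cite{FR26}, this identifies finite pairs with finite measures on the closed lower hemisphere. In particular, inequalities between such pairs can be checked on continuous test functions $H\geq0$. We abbreviate $\sigma_f=(\Ae(f,\cdot),\As(f,\cdot))$.

\begin{lemma}\label{lem-adm}
If $\sigma$ is admissible, then there are $r,C_0>0$ such that every upper semicontinuous log-concave $g=e^{-\psi}\not\equiv0$ satisfies
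$$
\sup_{|y|\leq2r}\psi^*(y)=\sup_{x}\big(2r|x|-\psi(x)\big)\leq C_0\langle(H_g)_+,\sigma\rangle .
$$
\end{lemma}
\begin{proof}
The function $p(x,s)=\int(x\cdot y-s)_+\,d\mu(y)+\int(x\cdot u)_+\,d\nu(u)$ is continuous, non-negative and one-homogeneous. By admissibility it is positive on $\R^{n+1}_-\setminus\{o\}$. By compactness, there is $r>0$ such that $p(x,s)\geq c|(x,s)|$ whenever $s\leq2r|x|$. Hence $2r|x|-s\leq C_0p(x,s)$ for all $(x,s)$. Finally, $p\leq\langle(H_g)_+,\sigma\rangle$ on $E_g$.
\end{proof}

For a finite pair $\sigma=(\mu,\nu)$ and a coercive $g=e^{-\psi}$, define
$$
\FF(g)=\langle H_g,\sigma\rangle,\qquad \FF_+(g)=\int\psi^*\,d\mu+\int(h_{D_g})_+\,d\nu,\qquad \mathcal S(g)=\int_\G\log\max_\xi g\;d\xi,
$$
and define $\EE(g)\in[-\infty,\infty)$ by
$$
\Phi_q\big(e^{\EE(g)}\big)=\int_\G\Phi_q(\Ra g)\,d\xi .
$$
Thus $\EE=\frac1q\log\Ps$ for $q\neq0$, and $\EE=\widetilde\Psi_{m,0}$ for $q=0$. If $\EE(g)>-\infty$, then $g\in\LL$. If in addition $q\leq0$, then $\G_g$ has full measure.

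\begin{lemma}\label{lem-comp}
Let $g_k=e^{-\psi_k}$ be upper semicontinuous and log-concave, with $g_k(x)\leq Ce^{-c|x|}$ and $\max g_k\geq c$. Then a subsequence of $\psi_k$ epiconverges to some $\psi$, and $g=e^{-\psi}\not\equiv0$ obeys the same bounds. Along this subsequence, $\FF$ and $\FF_+$ are lower semicontinuous, $\EE$ and $\mathcal S$ are upper semicontinuous, and $\psi_k^*\to\psi^*$ uniformly on compact subsets of the interior of $\{\psi^*<\infty\}$.
\end{lemma}
\begin{proof}
The existence of $\psi$ and the last assertion follow from \cite[Theorems 7.6, 7.17, 11.34]{RW98}. Each point of $E_g$ is a limit of points of $E_{g_k}$, so $\liminf H_{g_k}\geq H_g$ and $H_{g_k}(N)\geq-C|N|$. Also $\limsup g_k(x_k)\leq g(x)$ whenever $x_k\to x$. Hence $\limsup\Ra g_k\leq\Ra g$ and $\limsup\max_\xi g_k\leq\max_\xi g$, with uniform upper bounds. Fatou's lemma completes the proof.
\end{proof}

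\section{The variation of a single section}\label{sec-sec}

Let $f=e^{-\varphi}\in\LL$ and $\xi\in\G_f$, and write $\hat\xi=\xi\times\R$. Define a pair $\sigma_\xi=(\mu_\xi,\nu_\xi)$ of measures on $\Rn$ and $S^{n-1}$ by
\begin{equation}\label{eq-sigxi}
\langle H,\sigma_\xi\rangle=\int_{\xi\cap\inte D_f}H(\nabla\varphi,-1)f\,d\HH^m+\int_{\xi\cap\partial'D_f}\frac{H(u_f,0)}{\big|u_f|\xi\big|}\,f\,d\HH^{m-1},
\end{equation}
where the first integral is taken over the points at which the full gradient exists. The denominator is positive because $\xi$ meets $\inte D_f$. We call $\xi\in\G_f$ \emph{good} if $\varphi$ is differentiable at $\HH^m$ almost every point of $\xi\cap\inte D_f$, and $\HH^{m-1}$ almost every point of $\xi\cap\partial D_f$ lies in $\partial'D_f$.

Let $H$ be a lower semicontinuous test function that is bounded above near $(o,-1)$. For $t>0$ consider
\begin{equation}\label{eq-Et}
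E_t=\{X\in\R^{n+1}:X\cdot N\leq H_f(N)+tH(N)\text{ for all }N\in\R^{n+1}_-\setminus\{o\}\}.
\end{equation}
There are $a,b>0$ with $E_t\subset\{(x,s):s\geq a|x|-b\}$ for $t\leq1$. For small $t$, the set $E_t$ has interior points, so $E_t=E_{f_t}$ for some $f_t\in\LL$. If $H=H_g$ with $g$ coercive, then $f_t=f\oplus t\cdot g$.

\begin{lemma}\label{lem-sec}
In this setting, the following statements hold.
\begin{enumerate}
\item[(i)] $\langle|N|,\sigma_\xi\rangle\leq C$, and $\Ra f_t(\xi)\geq\Ra f(\xi)-Ct$ for small $t$. If $o\in\inte D_f$, both estimates are uniform in $\xi$.
\item[(ii)] If $H\geq0$, then $\liminf_{t\to0^+}\frac1t(\Ra f_t(\xi)-\Ra f(\xi))\geq\langle H,\sigma_\xi\rangle$.
\item[(iii)] If $\xi$ is good, then $\lim_{t\to0^+}\frac1t(\Ra f_t(\xi)-\Ra f(\xi))=\langle H,\sigma_\xi\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $P=(p,s_0)\in\hat\xi\cap\inte E_f$, with $p=o$ if $o\in\inte D_f$. Then $h(N)=H_f(N)-P\cdot N\geq c|N|$, and so $H\geq-Ch$. For small $t\geq0$, the radial function of $E_t$ with respect to $P$, where $E_0=E_f$, is
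$$
\varrho_t(\theta)=\inf\{h(N)+tH(N):N\in\R^{n+1}_-,\ \theta\cdot N=1\},\qquad\theta\in S^n,
$$
and $\varrho_t\geq(1-Ct)\varrho_0\geq c$.

Suppose that $\varrho_0(\theta)<\infty$, and that $E_f$ has a unique exterior normal $N_\theta$ at $P+\varrho_0(\theta)\theta$, normalized by $\theta\cdot N_\theta=1$. We claim that
\begin{equation}\label{eq-rad}
\varrho_t(\theta)\leq\varrho_0(\theta)+tH(N_\theta),\qquad \lim_{t\to0^+}\frac{\varrho_t(\theta)-\varrho_0(\theta)}t=H(N_\theta).
\end{equation}
The inequality holds because $N_\theta$ is the unique minimizer for $t=0$. Suppose that the quotient has a finite limit along $t_k\to0$. By lower semicontinuity there are minimizers $N_k$ for $t=t_k$, and $h(N_k)\leq\varrho_{t_k}/(1-Ct_k)\to\varrho_0$. Hence $N_k$ is bounded and tends to $N_\theta$. Since $\varrho_{t_k}\geq\varrho_0+t_kH(N_k)$, the limit is at least $H(N_\theta)$. This proves \eqref{eq-rad}.

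Put $k_\theta(\tau)=\tau^me^{-s_0-\tau\theta_{n+1}}$. Polar coordinates about $P$ give
$$
\Ra f_t(\xi)=\int_{E_t\cap\hat\xi}e^{-s}\,d\HH^{m+1}=\int_{S^n\cap\hat\xi}\int_0^{\varrho_t(\theta)}k_\theta(\tau)\,d\tau\,d\theta .
$$
As $E_t\subset\{s\geq a|x|-b\}$, each $\theta$ satisfies either $\theta_{n+1}\geq c$, or $\varrho_t(\theta)\leq C$ for all small $t$. In both cases, $\tau k_\theta(\tau)\leq C$ for $\tau\leq\varrho_0$, and $k_\theta(\tau)\leq Ck_\theta(\varrho_0)$ for $\varrho_0\leq\tau\leq\varrho_t$. Directions with $\varrho_0=\infty$ do not contribute to the variation. For the others,
\begin{equation}\label{eq-dom}
-C\leq\frac1t\int_{\varrho_0}^{\varrho_t}k_\theta(\tau)\,d\tau\leq Ck_\theta(\varrho_0)H(N_\theta)_+,
\end{equation}
where the upper bound applies whenever $N_\theta$ exists. In that case the middle term tends to $k_\theta(\varrho_0)H(N_\theta)$.

The radial parametrization of $\partial E_f\cap\hat\xi$ satisfies $\varrho_0^m\,d\theta=d\HH^m/\big|N_\theta|\hat\xi\big|$. Integrating over the points with a unique normal $N$, we get
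$$
\int k_\theta(\varrho_0)H(N_\theta)\,d\theta=\int_{\partial E_f\cap\hat\xi}\frac{H(N)}{\big|N|\hat\xi\big|}\,e^{-s}\,d\HH^m=\langle H,\sigma_\xi\rangle .
$$
Indeed, on the graph over $\xi\cap\inte D_f$ we may take $N=(\nabla\varphi,-1)$, and then $d\HH^m=\big|N|\hat\xi\big|\,dx$. On the vertical part over $\xi\cap\partial D_f$ we may take $N=(u_f,0)$, and $\int_{\varphi(x)}^\infty e^{-s}\,ds=f(x)$.

Now (i) follows from \eqref{eq-dom} and $c|N_\theta|\leq h(N_\theta)=\varrho_0$, and (ii) follows from Fatou's lemma. If $\xi$ is good, then $N_\theta$ exists for almost every $\theta\in S^n\cap\hat\xi$ with $\varrho_0(\theta)<\infty$. So (iii) follows from \eqref{eq-dom}, by dominated convergence if $\langle H,\sigma_\xi\rangle<\infty$, and by Fatou's lemma otherwise.
\end{proof}

\begin{coro}\label{cor-sec}
If $\xi$ is good and $g$ is coercive, then, with all transforms evaluated at $\xi$,
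\begin{align}
\Ra f\cdot\log\frac{\Ra(f\oplus t\cdot g)}{\Ra f}&\leq t\langle H_g,\sigma_\xi\rangle\qquad(t>0),\label{eq-conc}\\
\langle H_f,\sigma_\xi\rangle&=\int_\xi(m-\varphi)f\,d\HH^m,\label{eq-self}\\
\Ra f\cdot\log\frac{\Ra g}{\Ra f}&\leq\langle H_g,\sigma_\xi\rangle-\langle H_f,\sigma_\xi\rangle.\label{eq-mink}
\end{align}
\end{coro}
\begin{proof}
Let $\Lambda(a,b)$ be the concave function in \eqref{eq-PL}. Lemma~\ref{lem-sec}(iii) gives \eqref{eq-conc}. Applied to $\Ra(f\oplus t\cdot f)=(1+t)^m\int_\xi f^{1+t}$, it gives \eqref{eq-self}. For \eqref{eq-mink} we may assume $\Ra g(\xi)>0$. We then differentiate $\Lambda(1,t)\geq t\Lambda(0,1)+(1-t)\Lambda(\frac1{1-t},0)$ at $t=0^+$.
\end{proof}

Let $\sigma_\xi'$ be defined by \eqref{eq-sigxi}, with the point $o$ removed from the boundary integral. It differs from $\sigma_\xi$ only if $m=1$ and $o\in\partial'D_f$. The next lemma rests on formulas of Blaschke--Petkantschin type (compare Z\"ahle \cite{Z90}), whose short proof we include.

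\begin{lemma}\label{lem-BP}
For $f\in\LL$, almost every $\xi\in\G_f$ is good, unless $m=1$ and $o\in\partial D_f\setminus\partial'D_f$. In all cases,
\begin{equation}\label{eq-BP}
\sigma_f=\int_{\G_f}(\Ra f)^{q-1}\sigma_\xi'\,d\xi,\qquad \Ae(f,\Rn)=\int_{\G_f}(\Ra f)^q\,d\xi,
\end{equation}
and if $\sigma_f$ is finite, then
\begin{equation}\label{eq-selfint}
\langle H_f,\sigma_f\rangle=\int_{\G_f}(\Ra f)^{q-1}\int_\xi(m-\varphi)f\,d\HH^m\,d\xi\in\R .
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa=\frac{m\omega_m}{n\omega_n}$. We claim that for Borel $F(x,\xi)\geq0$,
\begin{align}
\int_\G\int_\xi F\,d\HH^m\,d\xi&=\kappa\int_{\Rn}|x|^{m-n}\int_{\G_x}F\,d\xi\,dx,\label{eq-BP1}\\
\int_{\G_f}\int_{(\xi\cap\partial'D_f)\setminus\{o\}}\frac{F}{\big|u_f|\xi\big|}\,d\HH^{m-1}\,d\xi&=\kappa\int_{\partial'D_f}|x|^{m-n}\int_{\G_x\cap\G_f}F\,d\xi\,d\HH^{n-1}(x).\label{eq-BP2}
\end{align}
Fix $\eta\in\G(n,m-1)$, and map $x\notin\eta$ to the unit vector in the direction of $x|\eta^\perp$. The fibres are halves of the planes $\xi=\eta+\R x$. The coarea Jacobian is ${\rm dist}(x,\eta)^{m-n}$ on $\Rn$, and $\big|u_f|\xi\big|\,{\rm dist}(x,\eta)^{m-n}$ on $\partial D_f$. Apply the coarea formula in both cases and average over $\eta$. By invariance under the stabilizer of $x$, the average of $F(x,\eta+\R x)\,{\rm dist}(x,\eta)^{m-n}$ is a constant multiple of $|x|^{m-n}\int_{\G_x}F\,d\xi$. A given point of $\xi\setminus\{o\}$ lies in almost no $\eta\subset\xi$. This proves both formulas with a common constant, which is identified by taking $F=\mathbf 1_{B^n}(x)$ in \eqref{eq-BP1}.

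The coarea formula also shows that null sets in $\Rn$ and in $\partial D_f$ have null intersection with $\xi\setminus\{o\}$ for almost every $\xi\in\G_f$. This gives the first assertion, and \eqref{eq-BP} follows from \eqref{eq-BP1} and \eqref{eq-BP2}.

Next, \eqref{eq-self} holds with $\sigma'_\xi$ in place of $\sigma_\xi$ for almost every $\xi\in\G_f$. For $m\geq2$ this is Corollary~\ref{cor-sec}. For $m=1$ it is integration by parts on the interval $\xi\cap D_f$, since $\varphi^*(\nabla\varphi)=x\cdot\nabla\varphi-\varphi$ and an endpoint at $o$ contributes nothing. This yields the identity in \eqref{eq-selfint}. Its left side is not $-\infty$, and its right side is not $+\infty$ because $\varphi$ is bounded below.
\end{proof}

\begin{lemma}\label{lem-nec}
Let $f\in\LL$. If $o\in\inte D_f$, then $\sigma_f$ is admissible, and $\widetilde A^e_{m,0}(f,\Rn)=1$. If $m\geq2$, then $\sigma_f$ is admissible whenever it is finite.
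\end{lemma}
\begin{proof}
If $o\in\inte D_f$, then $c\leq\Ra f\leq C$. So finiteness and the value of the mass follow from Lemma~\ref{lem-sec}(i) and \eqref{eq-BP}.

A plane through $x\in\partial'D_f$ meets $\inte D_f$ unless it lies in $u_f(x)^\perp$. Under either hypothesis, therefore, $W_f>0$ on $(\inte D_f\cup\partial'D_f)\setminus\{o\}$. Suppose that both supports lie in $\{y:y\cdot v\leq0\}$. Then $\nabla\varphi\cdot v\leq0$ almost everywhere, so $f$ is non-decreasing in the direction $v$ inside $\inte D_f$. Since $f$ is coercive, each ray $x+[0,\infty)v$ with $x\in\inte D_f$ meets $\partial D_f$. At that point $f>0$, and every exterior normal $u$ has $u\cdot v>0$. These points have positive $\HH^{n-1}$ measure, so $\As(f,\{u:u\cdot v>0\})>0$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm-var}}\label{sec-var}

\begin{proof}[Proof of Theorem~\ref{thm-var}]
Let $f_t=f\oplus t\cdot g$ and $Q_t=\frac1t(\Phi_q(\Ra f_t)-\Phi_q(\Ra f))$. We have to show that $\int_\G Q_t\,d\xi\to\langle H_g,\sigma_f\rangle$.

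First let $g$ be coercive. By Lemma~\ref{lem-sec}(i), $c\leq\Ra f_t\leq C$ for small $t$, uniformly on $\G$. By the mean value theorem, $tQ_t=b^q\log(\Ra f_t/\Ra f)$ for some $b$ between $\Ra f$ and $\Ra f_t$. For good $\xi$, Lemma~\ref{lem-sec} and \eqref{eq-conc} therefore give
$$
-C\leq Q_t(\xi)\leq C\langle H_g,\sigma_\xi\rangle_+,\qquad \lim_{t\to0^+}Q_t(\xi)=\Ra f(\xi)^{q-1}\langle H_g,\sigma_\xi\rangle .
$$
Almost every $\xi$ is good, and by \eqref{eq-BP} the integral of the limit is $\langle H_g,\sigma_f\rangle$. We conclude by dominated convergence if this is finite, and by Fatou's lemma if it is not.

If $g$ is not coercive, then $\langle H_g,\sigma_f\rangle=\infty$ by Lemmas~\ref{lem-adm} and \ref{lem-nec}. (Here $\Ra f_t$ may be infinite, and $\Phi_q(\infty)$ is understood as a limit.) For large $k$, the function $g_k=g\mathbf 1_{kB^n}\leq g$ is coercive, and $H_{g_k}$ increases to $H_g$. Since $\Phi_q$ is increasing, $\liminf_{t\to0^+}\int Q_t\,d\xi\geq\langle H_{g_k},\sigma_f\rangle$. The right side tends to $\infty$ with $k$.
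\end{proof}

\section{The optimization problem}\label{sec-opt}

For $q\neq0$ we have $\sigma_{af}=a^q\sigma_f$ for $a>0$, so we may normalize the data. In Sections~\ref{sec-opt}--\ref{sec-proofs}, $\sigma=(\mu,\nu)$ is admissible and $\mu(\Rn)=1$. Multiplying a function by $a>0$ then adds $\log a$ to each of $\EE$, $\FF$ and $\FF_+$.

Let $\mathcal J$ stand for $\FF$ or $\FF_+$. We call $f\in\LL$ a \emph{$\mathcal J$-minimizer} if it minimizes $\mathcal J$ subject to $\EE=0$. A multiple of $\mathbf 1_{B^n}$ is a competitor, so $\mathcal J(f)$ is finite, and
\begin{equation}\label{eq-min}
\EE(g)\leq\mathcal J(g)-\mathcal J(f)\qquad\text{for all }g\in\LL .
\end{equation}

\begin{prop}\label{prop-ex}
An $\FF_+$-minimizer exists if $q<0$, and also if $q=0$ and \eqref{eq-C} holds. If $\sigma$ is centered, then both $\FF$ and $\FF_+$ have minimizers for every $q$.
\end{prop}
\begin{proof}
Let $r,C_0$ be as in Lemma~\ref{lem-adm}, and put $M(f)=\sup_{|y|\leq r}\varphi^*(y)$, so that
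\begin{equation}\label{eq-M}
\varphi(x)\geq r|x|-M(f).
\end{equation}
By Lemma~\ref{lem-adm}, $M(f)<\infty$ if $\mathcal J(f)<\infty$. It suffices to bound $M$ from above along a minimizing sequence. Indeed, then $\Ra f\leq C(\max f)^{1/2}$, so $\EE(f)=0$ bounds $\max f$ from below. Lemma~\ref{lem-comp} gives a limit $f$ with $\EE(f)\geq0$ and $\mathcal J(f)$ at most the infimum, and $e^{-\EE(f)}f$ is a minimizer. So let $\EE(f)=0$ and $\mathcal J(f)\leq C$.

\medskip\noindent\textbf{Case 1:} $q<0$. Let $\varepsilon\in(0,\frac12]$ and $\varphi^*(y)<\infty$. Combine $\varphi(x)\geq x\cdot y-\varphi^*(y)$ and \eqref{eq-M} with weights $1-\varepsilon$ and $\varepsilon$. If $\big|y|\xi\big|\leq\varepsilon r/2$, this gives
$$
\Ra f(\xi)\leq C_\varepsilon\exp\big((1-\varepsilon)\varphi^*(y)+\varepsilon M(f)\big).
$$
Such planes $\xi$ have measure at least $c_\varepsilon(1+|y|)^{-m}$. Since $\int(\Ra f)^q\,d\xi=1$ and $q<0$, we get
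$$
\varphi^*(y)_-\leq2\varepsilon M(f)_++C_\varepsilon(1+|y|).
$$
Lemma~\ref{lem-adm} now yields
$$
M(f)\leq C_0\Big(\FF_+(f)+\int(\varphi^*)_-\,d\mu\Big)\leq2C_0\varepsilon M(f)_++C_\varepsilon .
$$
We choose $\varepsilon$ with $2C_0\varepsilon\leq\frac12$.

\medskip\noindent\textbf{Case 2:} $q=0$ and \eqref{eq-C} holds. Suppose that $M_k=M(f_k)\to\infty$ along a minimizing sequence, and let $g_k=e^{-\psi_k}=M_k^{-1}\cdot f_k$. Then $M(g_k)=1$ and $\FF_+(g_k)\leq C/M_k$. On $\xi$ we have $f_k\leq(\max_\xi f_k)^{1-\varepsilon}e^{\varepsilon(M_k-r|x|)}$, so
$$
0=\EE(f_k)\leq(1-\varepsilon)\mathcal S(f_k)+\varepsilon M_k+C_\varepsilon .
$$
As $\mathcal S(g_k)=\mathcal S(f_k)/M_k$ and $\varepsilon$ is arbitrary, $\liminf\mathcal S(g_k)\geq0$. In particular, $\max g_k\geq c$.

Lemma~\ref{lem-comp} gives a coercive limit $g=e^{-\psi}$ with $\FF_+(g)\leq0\leq\mathcal S(g)$. By \eqref{eq-C}, $\psi^*$ is constant near $o$. Convexity gives $\psi^*\geq\psi^*(o)=\log\max g\geq\mathcal S(g)\geq0$. Hence $\langle(H_g)_+,\sigma\rangle=\FF_+(g)\leq0$, and $\psi^*=0$ on $2rB^n$ by Lemma~\ref{lem-adm}. Thus $\psi_k^*\to0$ uniformly on $rB^n$, which contradicts $M(g_k)=1$.

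\medskip\noindent\textbf{Case 3:} $\sigma$ is centered. Now $\FF$ is translation invariant, and $\FF(f)\leq\FF_+(f)$, so $\FF(f)\leq C$. Let $f(z)=\max f$ and $g=f(\cdot+z)/f(z)$. Then $H_g\geq0$, and $\gamma=\FF(g)\geq0$ satisfies $\gamma+\log f(z)\leq C$. By Lemma~\ref{lem-adm}, $g(x)\leq\min\{1,e^{C_0\gamma-r|x|}\}$, so $\Ra f\leq Cf(z)(1+\gamma)^m$. Since $\EE(f)=0$, we obtain $\log f(z)\geq-C-m\log(1+\gamma)$. Therefore $\gamma$ and $|\log f(z)|$ are bounded, and $f(x)\leq Ce^{-r|x-z|}$.

It follows that $\Ra f(\xi)\leq Ce^{-r\,{\rm dist}(z,\xi)/2}$. The $L_p$ norm of the right side on $\G$ tends to $0$ as $|z|\to\infty$, for $p=\max\{q,1\}$. By Jensen's inequality this norm is at least $e^{\EE(f)}=1$. So $z$ is bounded, and hence so is $M(f)$.
\end{proof}

\begin{prop}\label{prop-EL}
If $f$ is a $\mathcal J$-minimizer, then every continuous test function $H\geq0$ satisfies
\begin{equation}\label{eq-EL}
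\int_{\G_f}(\Ra f)^{q-1}\langle H,\sigma_\xi\rangle\,d\xi\leq\langle H,\sigma\rangle .
\end{equation}
Moreover, $\Ae(f,\cdot)=\mu$, the measure $\lambda=\nu-\As(f,\cdot)$ is non-negative, and $h=h_{D_f}$ satisfies
\begin{equation}\label{eq-slack}
\begin{aligned}
\int h\,d\lambda&\leq0&&\text{if }\mathcal J=\FF,\\
\int h_+\,d\lambda=\int h_-\,d\As(f,\cdot)&=0&&\text{if }\mathcal J=\FF_+ .
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Suppose that $f_t\in\LL$, $f_t\geq f$ and $\EE(f_t)\leq at+o(t)$ as $t\to0^+$. Then the non-negative functions $\Phi_q(\Ra f_t)-\Phi_q(\Ra f)$ have integral at most $at+o(t)$. By Fatou's lemma,
\begin{equation}\label{eq-fatou}
\int_{\G_f}(\Ra f)^{q-1}\liminf_{t\to0^+}\frac{\Ra f_t-\Ra f}t\,d\xi\leq a .
\end{equation}

First define $f_t$ by \eqref{eq-Et}. Then $f_t\geq f$ and $H_{f_t}\leq H_f+tH$, so \eqref{eq-min} gives $\EE(f_t)\leq t\langle H,\sigma\rangle$. Now \eqref{eq-fatou} and Lemma~\ref{lem-sec}(ii) yield \eqref{eq-EL}. By \eqref{eq-BP}, $\sigma_f$ is finite and $\sigma_f\leq\sigma$. Since $\EE(f)=0$, we also have $\Ae(f,\Rn)=1=\mu(\Rn)$. Hence $\Ae(f,\cdot)=\mu$.

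Next let $L=\log\max f$ and $f_t=e^{tL}f^{1-t}\geq f+t(\varphi+L)f$, where $\varphi+L\geq0$. As $\mathcal J((1-t)\cdot f)=(1-t)\mathcal J(f)$, the inequality \eqref{eq-min} gives
$$
m\log(1-t)-tL+\EE(f_t)=\EE((1-t)\cdot f)\leq-t\mathcal J(f).
$$
So \eqref{eq-fatou} holds with $a=m+L-\mathcal J(f)$. Using $\int_{\G_f}(\Ra f)^q\,d\xi=1$ and \eqref{eq-selfint}, we obtain
$$
\mathcal J(f)\leq\int_{\G_f}(\Ra f)^{q-1}\int_\xi(m-\varphi)f\,d\HH^m\,d\xi=\langle H_f,\sigma_f\rangle .
$$
Cancelling the finite term $\int\varphi^*\,d\mu$ gives \eqref{eq-slack}.
\end{proof}

\section{The position of the origin and uniqueness for $q\leq0$}\label{sec-uni}

\begin{prop}\label{prop-int}
Let $q\leq0$ and let $f$ be an $\FF_+$-minimizer. Assume either that $m=1$, or that $\nu=0$ and $\int|y|^p\,d\mu<\infty$ for some $p>m$. Then $o\in\inte D_f$.
\end{prop}
\begin{proof}
Suppose instead that $D_f\subset\{x:x\cdot w\geq0\}$ for a unit vector $w$. Recall that $\G_f$ has full measure. If $m=1$, this excludes $o\in\partial D_f\setminus\partial'D_f$: two distinct normals at $o$ would make an open set of lines miss $\inte D_f$. Hence almost every $\xi$ is good.

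Put $T(\xi)=\langle H_B,\sigma_\xi\rangle/\Ra f(\xi)$, where $H_B(y,s)=|y|$ is the test function associated with $\mathbf 1_{B^n}$. We claim that
\begin{equation}\label{eq-T}
\int_\G T(\xi)\,\big|w|\xi\big|^{1-m}\,d\xi<\infty .
\end{equation}
Note that $(\Ra f)^q\geq c$, as $q\leq0$. For $m=1$, the claim is then a consequence of \eqref{eq-EL}. For $m\geq2$ and $\nu=0$, we have $\nu_\xi=0$ almost everywhere. Jensen's inequality and \eqref{eq-BP} give $\int T^p\,d\xi\leq C\int|y|^p\,d\mu$. The claim follows from H\"older's inequality, because $\big|w|\xi\big|^{-s}$ is integrable for $s<m$.

For an $(m-1)$-dimensional subspace $\eta\subset w^\perp$ and a unit vector $v$ orthogonal to $\eta$ and $w$, let
$$
\xi_\pm(\theta)=\eta+\R(\pm v\cos\theta+w\sin\theta),\qquad0<\theta<\pi/2 .
$$
In the coordinates $(\eta,v,\theta)$, the measure $d\xi$ is the product of the invariant measure on the pairs $(\eta,v)$ and $c\sin^{m-1}\theta\cos^{n-m-1}\theta\,d\theta$. By \eqref{eq-T} we can fix $\eta,v$ such that $\int_0^1T(\xi_\pm(\theta))\,d\theta<\infty$ for both signs, and $\xi_\pm(\theta)$ is good for almost every $\theta$. Then we can fix $\theta_0\in(\frac12,1)$ such that, with $\theta_k=2^{-k}\theta_0$, all planes $\xi_\pm(\theta_k)$ are good and
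$$
\sum_k\theta_kT_k<\infty,\qquad\text{where }T_k=T(\xi_+(\theta_k))+T(\xi_-(\theta_k)).
$$

Let $a_k=\min_\pm\Ra f(\xi_\pm(\theta_k))>0$. Since $f$ is coercive, there is $C_1$ such that $L_k=\log(C_1/a_k)\geq1$, and the integral of $f$ over $\xi\setminus C_1L_kB^n$ is at most $a_k/4$, for all $\xi$ and $k$.

Let $k\geq1$, and let $\xi$ be the one of $\xi_\pm(\theta_k)$ that attains $a_k$. On each of the planes $\xi_\pm(\theta_{k-1})$, the function $f$ is supported in the half where $x\cdot w\geq0$. Rotations about $\eta$, by the angles $\theta_k$ and $3\theta_k$, carry these two halves onto \emph{opposite} halves of $\xi$. They move the points of $C_1L_{k-1}B^n$ by at most $\delta=3C_1\theta_kL_{k-1}$. Therefore
$$
\Ra(f\oplus\delta\cdot\mathbf 1_{B^n})(\xi)\geq2\big(a_{k-1}-\tfrac14a_{k-1}\big)=\tfrac32a_{k-1}.
$$
By \eqref{eq-conc}, the left side is at most $a_ke^{\delta T_k}$. Taking logarithms,
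$$
L_k+\log\tfrac32\leq(1+3C_1\theta_kT_k)L_{k-1}.
$$
As $\sum\theta_kT_k<\infty$, this shows first that $L_k$ is bounded, and then that $L_k\leq C-k\log\frac32$. This contradicts $L_k\geq1$.
\end{proof}

\begin{prop}\label{prop-uni}
For $q\leq0$, there is at most one $\FF_+$-minimizer.
\end{prop}
\begin{proof}
Let $f_0,f_1$ be minimizers, and let $f=e^{-\varphi}=\frac12\cdot f_0\oplus\frac12\cdot f_1$. Then $\FF_+(f)\leq\FF_+(f_0)$ and $\Ra f\geq(\Ra f_0\,\Ra f_1)^{1/2}$. The latter gives $\EE(f)\geq0$, by the Cauchy--Schwarz inequality if $q<0$ and directly if $q=0$. By \eqref{eq-min}, $f$ is a minimizer as well, and $\Ra f=(\Ra f_0\,\Ra f_1)^{1/2}>0$ for $\xi$ in a set $\mathcal U\subset\G$ of full measure.

Two upper semicontinuous log-concave functions with positive integral that agree almost everywhere are equal. Hence Dubuc's theorem gives, for $\xi\in\mathcal U$, a vector $Z_\xi=(z_\xi,c_\xi)\in\hat\xi$ with
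$$
E_{f_0}\cap\hat\xi=(E_f\cap\hat\xi)-Z_\xi,\qquad E_{f_1}\cap\hat\xi=(E_f\cap\hat\xi)+Z_\xi .
$$
The vector $z_\xi$ is a difference of centroids, so it is measurable in $\xi$. Since $2E_f=E_{f_0}+E_{f_1}$, for $\xi,\xi'\in\mathcal U$ we have
\begin{equation}\label{eq-incl}
(E_f\cap\hat\xi)+(E_f\cap\hat\xi')\pm(Z_\xi-Z_{\xi'})\subset2E_f .
\end{equation}

\medskip\noindent\textbf{Step 1.} Let $\eta\in\G(n,m-1)$ meet $\inte D_f$, and let $\Pi\subset\eta^\perp$ be a two-dimensional subspace. Assume that $\xi_u=\eta+\R u\in\mathcal U$ for almost every unit vector $u\in\Pi$. We show that the odd function $\ell(u)=z_{\xi_u}\cdot u$ vanishes almost everywhere.

Choose a level set $F=\{\varphi\leq s\}$ whose interior meets $\eta$. Then $Q=(F|\eta^\perp)\cap\Pi$ is a planar convex body with $o$ in its interior. Given $u,u'$ with $\xi_u,\xi_{u'}\in\mathcal U$, choose $\epsilon=\pm1$ with $\epsilon(c_{\xi_u}-c_{\xi_{u'}})\leq0$. Apply \eqref{eq-incl} at height $s$ and project to $\eta^\perp$. This gives
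\begin{equation}\label{eq-Q}
x+x'+\epsilon\big(\ell(u)u-\ell(u')u'\big)\in2Q\qquad\text{for }x\in Q\cap\R u,\ x'\in Q\cap\R u' .
\end{equation}
Taking $x=x'=o$ shows that $\ell$ is bounded.

Choose $\iota=\pm1$ with $\iota\epsilon(\ell(u)-\ell(u'))\geq0$. Let $x,x'\in\partial Q$ lie in the directions $\iota u,\iota u'$, and let $y$ be an exterior unit normal to $Q$ at $x$. Then $y\cdot\iota u\geq\gamma$, where $\gamma>0$ depends only on $Q$. Taking the scalar product of \eqref{eq-Q} with $y$, we obtain
$$
\gamma|\ell(u)-\ell(u')|\leq|\ell(u')|\,|u-u'|+y\cdot(x-x').
$$
The last term is $O(|u-u'|)$ uniformly, so $\ell$ extends to an odd Lipschitz function on the circle. If both points of $\partial Q\cap\R u$ are smooth points of $\partial Q$, then this term is $o(|u-u'|)$ as $u'\to u$. Only countably many $u$ are excluded here, so $\gamma|\ell'|\leq|\ell|$ almost everywhere. A continuous odd function on the circle has a zero, and Gronwall's inequality gives $\ell\equiv0$.

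\medskip\noindent\textbf{Step 2.} By Step 1 and Fubini's theorem, $z_\xi\in\eta$ for almost all pairs $\eta\subset\xi$ such that $\eta$ meets $\inte D_f$. If $m=1$, then $\eta=\{o\}$ qualifies by Proposition~\ref{prop-int}. If $m\geq2$ and $\xi\in\G_f$, then the qualifying $\eta\subset\xi$ form a non-empty open set, while those containing a given non-zero vector form a null set. In either case $z_\xi=o$ almost everywhere.

Thus $f_1=e^{-2c_\xi}f_0$ on almost every $\xi$. Hence $D_{f_0}$ and $D_{f_1}$ have the same interior $\Omega$. The continuous function $f_1/f_0$ on $\Omega$ is constant on $\Omega\cap\xi$ for a dense set of $\xi$, and so for all $\xi$. If $m\geq2$, any two points lie in a common $\xi$, and if $m=1$, then $o\in\Omega$. So $f_1/f_0$ is constant, and it equals $1$ because $\EE(f_0)=\EE(f_1)$.
\end{proof}

\section{The proofs of Theorems~\ref{thm-neg}--\ref{thm-cent}}\label{sec-proofs}

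\begin{lemma}\label{lem-equiv}
Let $q\leq0$ and $\EE(f)=0$. Then $f$ is an $\FF_+$-minimizer if and only if it is a solution (for $m=1$) or a weak solution (for $m\geq2$).
\end{lemma}
\begin{proof}
One direction is given by Propositions~\ref{prop-EL} and \ref{prop-int}. Conversely, let $f$ be a solution or a weak solution, and let $\EE(g)=0$. Almost every $\xi$ is good, with $\sigma_\xi'=\sigma_\xi$. For $q\leq0$ and $a,b>0$ we have $\Phi_q(b)-\Phi_q(a)\leq a^q\log(b/a)$. So \eqref{eq-mink} and \eqref{eq-BP} give
$$
0\leq\int_\G(\Ra f)^q\log\frac{\Ra g}{\Ra f}\,d\xi\leq\langle H_g,\sigma_f\rangle-\langle H_f,\sigma_f\rangle ,
$$
where the last term is finite by \eqref{eq-selfint}. The conditions in Definition~\ref{def-weak}, which also hold for solutions, imply $\langle H_g,\sigma_f\rangle\leq\FF_+(g)$ and $\langle H_f,\sigma_f\rangle=\FF_+(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-neg}]
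Necessity follows from Lemma~\ref{lem-nec}, since $\sigma_f\leq\sigma$. For normalized data, a solution or weak solution has $\Ps(f)=\mu(\Rn)=1$ by \eqref{eq-BP}, so $\EE(f)=0$. Existence and uniqueness thus follow from Lemma~\ref{lem-equiv} and Propositions~\ref{prop-ex} and \ref{prop-uni}.

Suppose that $o\notin\cl D_f$. Then $D_f\subset\{x:x\cdot w\geq c\}$ for some unit vector $w$. The planes with $\big|w|\xi\big|\leq\theta$ have measure at least $c\theta^m$, and on them $\Ra f\leq Ce^{-c/\theta}$. Letting $\theta\to0$ gives $\Ps(f)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
For $q=0$, the pair $\sigma_f$ does not change when $f$ is multiplied by a constant. By Lemma~\ref{lem-equiv} and Propositions~\ref{prop-ex} and \ref{prop-uni}, it remains to derive \eqref{eq-C} from the existence of an $\FF_+$-minimizer $f$.

For coercive $g=e^{-\psi}$ we have $\Ra(f\oplus g)(\xi)\geq\Ra f(\xi)\max_\xi g$. Hence
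$$
\mathcal S(g)\leq\EE(f\oplus g)\leq\FF_+(f\oplus g)-\FF_+(f)\leq\FF_+(g).
$$
If $\mathcal S(g)=\FF_+(g)$, then a constant multiple of $f\oplus g$ is a minimizer, and so equals $f$. Then $\psi^*$ is constant on $\{\varphi^*<\infty\}$, which is a neighbourhood of $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-better}]
Part (ii) follows from Lemma~\ref{lem-equiv} and Proposition~\ref{prop-int}. For (i), consider the convex cone $\{y:h_{D_f}(y)\leq0\}$. If its dimension exceeded $m$, then for a set of $\xi$ of positive measure, $\xi^\perp$ would contain a non-zero vector of the cone. These planes miss $\inte D_f$, which is impossible because $\Ps(f)$ is finite. So the cone lies in a linear $m$-plane, and it is a $\nu$-null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cent}]
Let $f$ be an $\FF$-minimizer, $K=\cl D_f$ and $h=h_K$. By Proposition~\ref{prop-EL}, we have $\Ae(f,\cdot)=\mu$, $\lambda=\nu-\As(f,\cdot)\geq0$ and $\int h\,d\lambda\leq0$.

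\medskip\noindent(i) It suffices to show that $\int h_-\,d\lambda\leq0$, so we may assume $o\notin K$. For small $t>0$, let $f_t=f\mathbf 1_{(1+t)K}\in\LL$. Then $H_{f_t}\leq H_f$ and $h_{D_{f_t}}\leq h-th_-$. By \eqref{eq-min}, $\EE(f_t)\leq-t\int h_-\,d\nu$, and hence
\begin{equation}\label{eq-cut}
\int h_-\,d\nu\leq\liminf_{t\to0^+}\int_{\G_f}\frac{\Phi_q(\Ra f)-\Phi_q(\Ra f_t)}t\,d\xi .
\end{equation}
Let $\xi$ be good. Let $\Theta$ be the set of unit vectors $v\in\xi$ whose ray meets $\inte K$, and let $a(v)v$ be the point where this ray enters $K$. Then
$$
\frac{\Ra f(\xi)-\Ra f_t(\xi)}t=\int_\Theta\frac1t\int_a^{(1+t)a}f(\tau v)\tau^{m-1}\,d\tau\,dv .
$$
The integrand tends to $a^mf(av)$, and $\int_\Theta a^mf(av)\,dv=\int h_-\,d\nu_\xi$. For almost every $v$, the integrand is at most
$$
\sup_\tau\tau^mf(\tau v)\leq a^mf(av)+\int_a^\infty\big(m+(\tau v\cdot\nabla\varphi(\tau v))_-\big)f(\tau v)\tau^{m-1}\,d\tau,
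$$
where the last integral is taken inside $K$. If $z$ is a maximum point of $f$, then $x\cdot\nabla\varphi(x)\geq z\cdot\nabla\varphi(x)$ and $h(u)\geq z\cdot u$. So the integral of this bound over $\Theta$ is at most $m\Ra f(\xi)+|z|\langle|N|,\sigma_\xi\rangle$, which is integrable against $(\Ra f)^{q-1}d\xi$ by \eqref{eq-EL}.

For $q>0$ and $0\leq\beta\leq\alpha$, we have $\Phi_q(\alpha)-\Phi_q(\beta)\leq\max\{1,\frac1q\}\alpha^{q-1}(\alpha-\beta)$. By dominated convergence and \eqref{eq-BP}, the right side of \eqref{eq-cut} equals $\int h_-\,d\As(f,\cdot)$, as required.

\medskip\noindent(ii) The function $f$ has bounded variation, and $V=-Df$ is the finite vector measure $f\nabla\varphi\,\HH^n+fu_f\,\HH^{n-1}|_{\partial D_f}$; see \cite{R23}. The level sets of $f$ are convex. So the coarea formula and the monotonicity of surface area give $|V|(x+\rho B^n)\leq C\rho^{n-1}$ for all $x$ and $\rho$.

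Fix $z\in\Rn$ and let $f_t=f(\cdot-tz)$. Since $\FF(f_t)=\FF(f)$, we have $\Ps(f_t)\leq\Ps(f)$. By the convexity of $\Phi_q$ and \eqref{eq-BP1},
\begin{equation}\label{eq-transl}
0\geq\int_{\Rn}W_f(f_t-f)\,dx=\int_0^t\int_{\Rn}W_f(x+\tau z)\,z\cdot dV(x)\,d\tau .
\end{equation}
As $q\geq1$, the function $(\Ra f)^{q-1}$ is bounded and continuous on $\G_f$, and $W_f(x)\leq C|x|^{m-n}$. As $m\geq2$, we can choose $1<p<\frac{n-1}{n-m}$. The functions $W_f(\cdot+\tau z)$ are then bounded in $L_p(|V|)$, uniformly in $\tau$.

If $x\neq o$ lies in $\inte D_f\cup\partial'D_f$, then almost every $\xi\in\G_x$ belongs to the open set $\G_f$, so $W_f$ is continuous at $x$. Dividing \eqref{eq-transl} by $t$ and using uniform integrability, we get $z\cdot\int W_f\,dV\leq0$. Since $z$ is arbitrary, $\sigma_f$ is centered, and hence $\int u\,d\lambda(u)=o$. For $z\in\inte K$ it follows that $\int(h(u)-z\cdot u)\,d\lambda(u)\leq0$. The integrand is positive, so $\lambda=0$.

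\medskip\noindent(iii) Minimize $\FF$ among the invariant functions instead. The proof of Proposition~\ref{prop-ex} is unchanged. In Proposition~\ref{prop-EL} we use invariant test functions. Since $\sigma$ and $\sigma_f$ are invariant, averaging over the group again gives $\sigma_f\leq\sigma$, and the rest of that proof is the same. The centroid of $f$ is fixed by the group, so it is $o$, and $o\in\inte D_f$. Then $h>0$, and $\int h\,d\lambda\leq0$ gives $\lambda=0$.

\medskip\noindent(iv) Let $\mu$ be supported in $\rho B^n$, and let $\tilde f=f\oplus e^{-\rho|\cdot|}\geq f$. The Legendre transform of $\rho|\cdot|$ vanishes on $\rho B^n$, so $\FF(\tilde f)=\FF(f)$. Thus $\tilde f$ is also a minimizer. It has $D_{\tilde f}=\Rn$, and it is a solution by Proposition~\ref{prop-EL}.
\end{proof}

\section{Admissible pairs without a solution}\label{sec-ex}

The following examples cover all parameters other than $m=1$, $q<0$.

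\begin{example}[$m\geq2$ and $q\leq0$]
Let $w$ be a unit vector, and let $f$ be the characteristic function of the half-ball $\{x\in B^n:x\cdot w\geq0\}$. Then $\Ra f=\omega_m/2$ on $\G_f$, and $W_f(x)=c|x|^{m-n}$. As $m\geq2$, this is integrable on the flat face. So $\sigma_f$ is finite, and hence admissible. For every $t\geq0$, the function $f$ is a weak solution for the admissible pair
$$
\big(\Ae(f,\cdot),\ \As(f,\cdot)+t\delta_{-w}\big).
$$
Since $o\in\partial D_f$, uniqueness shows that none of these pairs has a solution.
\end{example}

\begin{example}[$q=0$]
Let $\nu=0$, and let $\mu$ be a probability measure on $B^n$. Apply \eqref{eq-C} to $g(x)=e^{-|x+w|}$, $w\in S^{n-1}$. On $B^n$ we have $\psi^*(y)=-w\cdot y$, and we obtain
$$
\Big|\int y\,d\mu(y)\Big|<\int_\G{\rm dist}(w,\xi)\,d\xi<1 ,
$$
where the middle term does not depend on $w$. Admissible measures with nearly all of their mass at one point of $S^{n-1}$ violate this inequality.
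\end{example}

\begin{example}[$q>0$]
Let $\Delta$ be a simplex with vertices $y_0,\ldots,y_n$ and $o\in\inte\Delta$. Let $\nu=0$ and $\mu=\sum_i\alpha_i\delta_{y_i}$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. Every such pair is admissible. We show that solvability forces $\alpha_i\geq c$, with $c>0$ depending only on $\Delta,m,q$.

If $f$ is a solution, then $\nabla\varphi\in\{y_0,\ldots,y_n\}$ almost everywhere. So $\varphi$ is Lipschitz on $\inte D_f$, and $f>0$ on $\partial D_f$. Since $\nu=0$, we get $D_f=\Rn$. As the $y_i$ are affinely independent, $f$ is a constant multiple of $g(x)=e^{-h_\Delta(x-z)}$ for some $z\in\Rn$.

We have $\Ra g(\xi)\leq Ce^{-c\,{\rm dist}(z,\xi)}$, and so $\Ps(g)\leq C(1+|z|)^{m-n}$. Choose $x_i$ such that $\nabla h_\Delta=y_i$ on $x_i+B^n$. Every plane $\xi$ that meets $z+x_i+B^n$ has $c\leq\Ra g(\xi)\leq C$. Hence $gW_g\geq c(1+|z|)^{m-n}$ on that ball, and
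$$
\alpha_i=\frac{\Ae(g,\{y_i\})}{\Ps(g)}\geq c .
$$
In particular, for $q>0$, solvability is not determined by the supports of the data and the finiteness of their moments.
\end{example}

\begin{thebibliography}{99}

\bibitem{BC26} K.~J. B\"or\"oczky, X. Cai, \emph{Functional chord measures and their Minkowski problems}, arXiv:2612.40911.

\bibitem{BF19} K.~J. B\"or\"oczky, F. Fodor, \emph{The $L_p$ dual Minkowski problem for $p>1$ and $q>0$}, J. Differential Equations 266 (2019), 7980--8033.

\bibitem{BHL26} K.~J. B\"or\"oczky, J. Hu, J. Liu, \emph{Centro-sectional measures for log-concave functions}, arXiv:2609.18553.

\bibitem{BLY26} K.~J. B\"or\"oczky, J. Liu, R. You, \emph{The $L_p$ centro-sectional Minkowski problem}, arXiv:2606.25405.

\bibitem{CLWX26} X. Cai, G. Leng, Y. Wu, D. Xi, \emph{Minkowski problems of centro-section measures}, 2026.

\bibitem{CW06} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

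\bibitem{CF13} A. Colesanti, I. Fragal\`a, \emph{The first variation of the total mass of log-concave functions and related inequalities}, Adv. Math. 244 (2013), 708--749.

\bibitem{CK15} D. Cordero-Erausquin, B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{D77} S. Dubuc, \emph{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier 27 (1977), 135--165.

\bibitem{FR26} T. Falah, L. Rotem, \emph{On the functional Minkowski problem}, arXiv:2502.16929.

\bibitem{HLXZ24} Y. Huang, J. Liu, D. Xi, Y. Zhao, \emph{Dual curvature measures for log-concave functions}, J. Differential Geom. 128 (2024); arXiv:2210.02359.

\bibitem{HLYZ16} Y. Huang, E. Lutwak, D. Yang, G. Zhang, \emph{Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems}, Acta Math. 216 (2016), 325--388.

\bibitem{HLYZ05} D. Hug, E. Lutwak, D. Yang, G. Zhang, \emph{On the $L_p$ Minkowski problem for polytopes}, Discrete Comput. Geom. 33 (2005), 699--715.

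\bibitem{RW98} R.~T. Rockafellar, R.~J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem{R23} L. Rotem, \emph{The anisotropic total variation and surface area measures}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{S14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{U23} J. Ulivelli, \emph{First variation of functional Wulff shapes}, arXiv:2312.11172.

\bibitem{Z90} M. Z\"ahle, \emph{A kinematic formula and moment measures of random sets}, Math. Nachr. 149 (1990), 325--340.

\bibitem{Z17} Y. Zhao, \emph{The dual Minkowski problem for negative indices}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1703.00524.

\end{thebibliography}

\end{document}
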